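\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Single Reduction for Densely Computable Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calvert, Cenzer, Gonzalez and Harizanov proved that, for each computable ordinal
$\alpha$, it is $\mathbf{\Sigma}^1_1$ complete to decide whether a linear ordering has a
$\Sigma_{\alpha+2}$-generically c.e.\ copy, and likewise for $\Sigma_{\alpha+2}$-coarsely
c.e.\ copies. We give a short, self-contained proof. One reduction serves for both notions
and for all $\alpha$, with no distinction between even and odd levels. The only fact about
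c.e.\ orderings needed to rule out such copies is that there are countably many of them.
\end{abstract}

\maketitle

\section{Introduction}

An undecidable problem may still be easy on almost all of its instances. Kapovich,
Myasnikov, Schupp and Shpilrain \cite{KMSS} studied this phenomenon for decision problems in
groups, and Jockusch and Schupp \cite{JS} developed it into a theory of generically and
coarsely computable sets. Calvert, Cenzer and Harizanov \cite{CCH} carried these notions over
to structures. There one asks for an effective substructure which is large and which
resembles the whole structure.

Size is measured by density: $D\subseteq\omega$ has \emph{density one} if
$|D\cap\{0,\dots,n-1\}|/n\to1$. Resemblance is measured by infinitary formulas: we write
$D\prec_\gamma X$, and call $D$ a \emph{$\Sigma_\gamma$ elementary substructure} of $X$, if $D$
is a substructure of $X$ and the two satisfy the same $\Sigma_\gamma$ formulas of
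$\mathcal L_{\omega_1,\omega}$ with parameters from $D$. A relational structure is
\emph{c.e.}\ if its universe and relations are c.e.

\begin{definition}
Let $X$ be a linear ordering with universe $\omega$.
\begin{enumerate}
\item $X$ is \emph{$\Sigma_\gamma$-generically c.e.}\ if some c.e.\ structure
$D\prec_\gamma X$ has a universe of density one.
\item $X$ is \emph{$\Sigma_\gamma$-coarsely c.e.}\ if there are a c.e.\ structure $E$ and a
structure $D$, with a universe of density one, such that $D\prec_\gamma X$ and
$D\prec_\gamma E$.
\end{enumerate}
\end{definition}

One may also require $E$ to have universe $\omega$. Our proof covers both readings.

Calvert, Cenzer, Gonzalez and Harizanov \cite{CCGH} found that every linear ordering has
copies of both kinds when $\gamma=1$. Their main theorem, which we reprove here, says that
higher up the existence of such copies is as complicated as it could be.

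\begin{theorem}[{\cite[Section 3]{CCGH}}]\label{main}
Let $\alpha<\omega_1^{ck}$. In the space of linear orderings of $\omega$, both of the
following sets are $\mathbf{\Sigma}^1_1$ complete:
\begin{enumerate}
\item the orderings that have a $\Sigma_{\alpha+2}$-generically c.e.\ copy;
\item the orderings that have a $\Sigma_{\alpha+2}$-coarsely c.e.\ copy.
\end{enumerate}
\end{theorem}

The proof in \cite{CCGH} starts at the level $\Sigma_2$ with two reductions from
ill-foundedness, both of the form $L\mapsto(B+\omega)\cdot L$. In the generic case $B$ is a
shuffle sum. In the coarse case it is an $\eta$-representation in the sense of Lerman
\cite{Lerman}, and a case analysis is needed. In each, the block sizes of $B$ form a highly
immune set. Even levels are then reached by multiplying by powers of $\zeta$, using a result
of Gonzalez and Rossegger \cite{GR}. Odd levels need a further factor $\eta+2+\eta$, with
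transfer results of its own.

We use instead the single reduction
\[
L\ \longmapsto\ (\eta+2+\eta)^\alpha\cdot(Q_A+\omega\cdot L),
\]
where $Q_A$ records the bits of a fixed set $A$ from right to left. Two changes account for
the simplification. First, the code appears only once, at the far left. If $L$ is
well-ordered, a $\Sigma_2$ elementary substructure of $Q_A+\omega\cdot L$ has no least
element, so it must run down through the code and pick up all but finitely many bits. These
can then be read in any $\Sigma_2$ elementary extension of the substructure. This handles the
generic and coarse cases together, and $A$ can be chosen by counting. Second, the transfinite
power $(\eta+2+\eta)^\alpha$ moves the level by exactly $\alpha$, and it is undone by
$\alpha$ iterations of an elementary derivative. So parity plays no role, and neither do
Hausdorff's block relations or jump calculations.

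Several ingredients are borrowed. From \cite{CCGH} we keep the plan of starting at
$\Sigma_2$ and lifting, the rearrangement that makes a substructure dense, and the idea that
a descending sequence in $L$ supplies an elementary copy of $\omega\cdot\omega^*$
(Proposition~\ref{ill} below). Multiplication by $\eta+2+\eta$ goes back at least to Downey
and Knight \cite{DK}, and Gonzalez and Harrison-Trainor \cite{GHT} also use it to move
examples up the hierarchy. Powers with finite support are classical (see \cite{Ros}).
Proposition~\ref{lift} is an analogue of the result on powers of $\zeta$ in \cite{GR}, and its
proof is in the style of Feferman and Vaught \cite{FV}. We prove all that we use, except for
two textbook facts recalled in Section~\ref{formulas}.

Section 2 fixes notation and introduces the derivative. Section 3 treats the level
$\Sigma_2$, lifts it, and concludes with the proof of Theorem~\ref{main}.

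\section{Background about Linear Orderings}

All orderings are countable. We write $\omega^*$ for the reverse of $\omega$ and $\eta$ for
the order type of $\mathbb Q$. The product $Z\cdot Y$ consists of the pairs $(z,y)$, compared
first by $y$ and then by $z$. Thus it replaces each point of $Y$ by a copy of $Z$. Two
distinct points are \emph{adjacent} if nothing lies between them. This is a $\Pi_1$
condition.

\subsection{Formulas and Gaps}\label{formulas}

The $\Sigma_0$ and $\Pi_0$ formulas are the finitary quantifier-free ones. For $\gamma>0$, a
$\Sigma_\gamma$ formula is a countable disjunction of formulas $\exists\bar u\,\psi$, where
each $\psi$ is $\Pi_\delta$ for some $\delta<\gamma$. The $\Pi_\gamma$ formulas are the
negations of these. Up to equivalence, each class contains the classes of lower level and is
closed under finite conjunctions and disjunctions.

Tuples $\bar a$ and $\bar b$, possibly from different orderings, are \emph{ordered alike} if
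$a_i\le a_j\iff b_i\le b_j$ for all $i,j$. The entries of a tuple cut the rest of its
ordering into finitely many intervals, possibly empty, which we call its \emph{gaps}.

\begin{lemma}\label{gaps}
Suppose $\bar a$ and $\bar b$ are ordered alike, and each gap of $\bar a$ has at least as many
points as the corresponding gap of $\bar b$. Then for every $\bar d$ there is $\bar c$ such
that $\bar a\bar c$ and $\bar b\bar d$ are ordered alike. Hence every $\Pi_1$ formula true of
$\bar a$ is true of $\bar b$.
\end{lemma}

\begin{proof}
Choose $\bar c$ one gap at a time. If $\bar d$ is a counterexample to a $\Pi_1$ formula at
$\bar b$, then $\bar c$ is a counterexample at $\bar a$.
\end{proof}

We quote two facts. The first is the theorem of Lusin and Sierpi\'nski that the ill-founded
linear orderings of $\omega$ form a $\mathbf{\Sigma}^1_1$ complete set
\cite[Theorem 27.12]{Kechris}. The second is needed only for the upper bound in
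Theorem~\ref{main}. Let $(X,\bar a)\le_0(Y,\bar b)$ mean that $\bar a$ and $\bar b$ have the
same atomic type. For $\gamma>0$, let $(X,\bar a)\le_\gamma(Y,\bar b)$ mean that for all
$\delta<\gamma$ and $\bar d\in Y$ there is $\bar c\in X$ with
$(Y,\bar b\bar d)\le_\delta(X,\bar a\bar c)$. Karp's theorem \cite[Proposition 15.1]{AK} says
that, for countable structures, $(X,\bar a)\le_\gamma(Y,\bar b)$ holds exactly when every
$\Pi_\gamma$ formula true of $\bar a$ is true of $\bar b$. All quantifiers in the recursion
range over countable sets, so $\prec_\gamma$ is a Borel relation for each countable $\gamma$.

\subsection{The Successor Derivative}

\begin{definition}
For a linear ordering $X$, let $\partial X$ be the subordering of points that have an
immediate successor in $X$. Put $\partial^0X=X$ and
$\partial^{\delta+1}X=\partial(\partial^\delta X)$, and let
$\partial^\lambda X=\bigcap_{\delta<\lambda}\partial^\delta X$ for limit $\lambda$.
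\end{definition}

Each derivative costs one level of elementarity.

\begin{lemma}\label{derive}
Let $\alpha$ be countable and $1\le n<\omega$. If $D\prec_{\alpha+n}X$, then
$\partial^\alpha D\prec_n\partial^\alpha X$.
\end{lemma}

\begin{proof}
We build $\Sigma_{\delta+1}$ formulas $\theta_\delta(x)$ that define $\partial^\delta$ in
every linear ordering. Let $\theta_0(x)$ be $x=x$, and let $\theta_{\delta+1}(x)$ be the
$\Sigma_{\delta+2}$ formula
\[
\theta_\delta(x)\wedge\exists y\,\bigl(x<y\wedge\theta_\delta(y)\wedge
\forall z\,(x<z<y\to\neg\theta_\delta(z))\bigr).
\]
For limit $\lambda$, let $\theta_\lambda=\bigwedge_{\delta<\lambda}\theta_\delta$. This is
$\Pi_\lambda$, hence $\Sigma_{\lambda+1}$.

It follows that $\partial^\alpha D=D\cap\partial^\alpha X$. Restricting all quantifiers to
$\theta_\alpha$ turns a $\Sigma_1$ formula into a $\Sigma_{\alpha+1}$ formula, and so, by
induction, turns a $\Sigma_n$ formula into a $\Sigma_{\alpha+n}$ formula. Now apply
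$D\prec_{\alpha+n}X$ to the restricted formulas.
\end{proof}

\section{Hardness of Having a Densely Computable Copy}

We first show how the $\Sigma_2$ elementary substructures of $Q_A+\omega\cdot L$ detect
whether $L$ is well-ordered. We then introduce the multiplier that changes the level, and
finally put the two together.

\subsection{The Level $\Sigma_2$}

\begin{definition}
For $A\subseteq\omega$, let
\[
Q_A=\cdots+P_2+P_1+P_0,\qquad\text{where }
P_n=\begin{cases}1&\text{if }n\in A,\\ 2+\eta&\text{if }n\notin A.\end{cases}
\]
The \emph{tails} of $A$ are the sets $\{n\ge1: m+n\in A\}$ for $m\in\omega$.
\end{definition}

\begin{definition}
Let $E$ be a linear ordering, and let $e_0>e_1>\cdots$ be points of $\partial E$ such that
each $e_{n+1}$ is the immediate predecessor of $e_n$ in $\partial E$. We then say that $E$
\emph{codes} the set
\[
\{n\ge1: e_n\text{ and }e_{n-1}\text{ are adjacent in }E\}.
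\]
\end{definition}

The sequence is determined by $e_0$, so each $E$ codes only countably many sets.

\begin{proposition}\label{well}
Let $L$ be a nonempty well-ordering and let $Y=Q_A+\omega\cdot L$. If $D\prec_2Y$ and
$D\prec_2E$, then $E$ codes a tail of $A$.
\end{proposition}

\begin{proof}
Let $k_n$ be the least point of $P_n$. Then
\[
\partial Y=\{\cdots<k_2<k_1<k_0\}+\omega\cdot L,
\]
and for $n\ge1$ the points $k_n$ and $k_{n-1}$ are adjacent in $Y$ exactly when $n\in A$.

By Lemma~\ref{derive}, $\partial D\prec_1\partial Y$ and $\partial D\prec_1\partial E$. So
$\partial D$, like $\partial Y$, is nonempty and has no least element. Since $\omega\cdot L$
is well-ordered, $\partial D$ contains infinitely many of the $k_n$. Between any two of these
it contains all of the finitely many points of $\partial Y$, because ``there are at least $j$
points between $x$ and $y$'' is $\Sigma_1$. Hence there is $m$ such that $k_n\in\partial D$
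for all $n\ge m$.

Adjacency is $\Pi_1$. So for $n>m$ the points $k_n$ and $k_{n-1}$ are adjacent in
$\partial E$. For the same reason, they are adjacent in $E$ exactly when they are adjacent in
$D$, or equivalently in $Y$. The sequence $e_n=k_{m+n}$ therefore shows that $E$ codes
$\{n\ge1:m+n\in A\}$.
\end{proof}

A descending sequence in $L$ lets a substructure avoid the code altogether.

\begin{proposition}\label{ill}
Suppose $Y=Q+\omega\cdot L$ has no least element, where $Q$ is any linear ordering, possibly
empty. If $L_0\subseteq L$ has order type $\omega^*$, then $\omega\cdot L_0\prec_2Y$.
\end{proposition}

\begin{proof}
Let $C=\omega\cdot L_0$. Suppose $Y\models\psi(\bar p,\bar x)$, where $\psi$ is $\Pi_1$ and
$\bar p\in C$. We find $\bar y\in C$ with $C\models\psi(\bar p,\bar y)$. By enlarging
$\bar p$, we may assume that no entry of $\bar x$ lies in $C$.

Consider a gap $G$ of $\bar p$ in $Y$ that meets $\bar x$, say in the points
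$x_1<\dots<x_n$. If $G$ has a left endpoint $p$, then $G$ contains the rest of the copy of
$\omega$ in which $p$ lies, and we let $y_1<\dots<y_n$ be the $n$ points just after $p$.
Otherwise $G$ is the leftmost gap. It then contains a whole copy of $\omega$ from $C$, and we
let $y_1<\dots<y_n$ be the first $n$ points of that copy.

The $y_i$ cut $G\cap C$ into pieces. All of these are empty except the last and, when $G$ is
leftmost, the first. The corresponding pieces cut from $G$ by the $x_i$ are infinite. For the
first piece, this is because $Y$ has no least element. The last piece contains a whole copy
of $\omega$ if $x_n\in Q$, and otherwise contains the rest of the copy in which $x_n$ lies.
Thus each gap of $\bar p\bar x$ in $Y$ is at least as large as the corresponding gap of
$\bar p\bar y$ in $C$, and Lemma~\ref{gaps} gives $C\models\psi(\bar p,\bar y)$.

We have shown that $\Sigma_2$ formulas with parameters in $C$ pass from $Y$ down to $C$. In
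particular $\Sigma_1$ formulas do. So $\Pi_1$ formulas pass from $C$ up to $Y$, and hence so
do $\Sigma_2$ formulas.
\end{proof}

\subsection{Moving up the Hierarchy}

Let $R=\mathbb Q\setminus(0,1)$, an ordering of type $\eta+2+\eta$. We need only two of its
features: it has no endpoints, and $0$ is its only point with an immediate successor.

\begin{definition}
For a countable ordinal $\alpha$, let $R^\alpha$ be the set of functions
$f\colon\alpha\to R$ that are $0$ at all but finitely many arguments. Two such functions are
compared by their values at the largest argument where they differ. In particular, $R^0$ is a
single point.
\end{definition}

Fix $\alpha$ and a linear ordering $Y$. For $\delta\le\alpha$, split each point $x=(f,y)$ of
$R^\alpha\cdot Y$ into two parts,
\[
x_{<\delta}=f|_\delta\qquad\text{and}\qquad x_{\ge\delta}=(f|_{[\delta,\alpha)},\,y).
\]
The parts $x_{\ge\delta}$, compared by the same rule, form a linear ordering $Y_\delta$. With
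the obvious identifications,
\[
Y_\alpha=Y,\qquad R^\alpha\cdot Y=R^\delta\cdot Y_\delta,\qquad
Y_\delta=R\cdot Y_{\delta+1}\quad(\delta<\alpha).
\]

\begin{lemma}\label{undo}
$\partial^\alpha(R^\alpha\cdot Y)\cong Y$.
\end{lemma}

\begin{proof}
By induction on $\delta\le\alpha$, the set $\partial^\delta(R^\alpha\cdot Y)$ consists of the
$x$ for which $x_{<\delta}$ is identically $0$, and so is a copy of $Y_\delta$. The successor
step holds because $\partial(R\cdot V)=\{0\}\times V$ for every ordering $V$. The limit step
is immediate.
\end{proof}

\begin{proposition}\label{lift}
If $C$ is nonempty and $C\prec_2Y$, then $R^\alpha\cdot C\prec_{\alpha+2}R^\alpha\cdot Y$.
\end{proposition}

\begin{proof}
Let $V$ and $W$ be any nonempty orderings, and let $\delta\le\alpha$. Call tuples
$\bar a\in R^\alpha\cdot V$ and $\bar b\in R^\alpha\cdot W$ \emph{$\delta$-similar} if
$\bar a_{<\delta}=\bar b_{<\delta}$ and the tuples $\bar a_{\ge\delta}$ and
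$\bar b_{\ge\delta}$ are ordered alike. Note that $\delta$-similar tuples are
$\epsilon$-similar for all $\epsilon\le\delta$. We claim that $\delta$-similar tuples satisfy
the same $\Sigma_\delta$ formulas, and argue by induction on $\delta$. The case $\delta=0$ is
clear.

Suppose that $\bar a$ and $\bar b$ are $\delta$-similar and that $\psi(\bar a,\bar c)$ holds,
where $\psi$ is $\Pi_\epsilon$ and $\epsilon<\delta$. Consider
\[
\bar a_{\ge\epsilon}\in R\cdot V_{\epsilon+1}\qquad\text{and}\qquad
\bar b_{\ge\epsilon}\in R\cdot W_{\epsilon+1}.
\]
By $(\epsilon+1)$-similarity, these tuples have the same first coordinates, and their second
coordinates are ordered alike. So corresponding gaps have the same size. Indeed, a gap with
two endpoints in the same copy of $R$ is isomorphic to its counterpart, and every other gap is
infinite because $R$ has no endpoints. By Lemma~\ref{gaps} we can choose
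$\bar d_{\ge\epsilon}\in W_\epsilon$ so that $\bar a_{\ge\epsilon}\bar c_{\ge\epsilon}$ and
$\bar b_{\ge\epsilon}\bar d_{\ge\epsilon}$ are ordered alike. Put
$\bar d_{<\epsilon}=\bar c_{<\epsilon}$. Then $\bar a\bar c$ and $\bar b\bar d$ are
$\epsilon$-similar, so $\psi(\bar b,\bar d)$ holds by induction. Thus $\Sigma_\delta$
formulas pass from $\bar a$ to $\bar b$, and the claim follows by symmetry.

Next, for each $\Sigma_{\alpha+2}$ formula $\varphi$ and each tuple $\bar f$ from $R^\alpha$,
we find a $\Sigma_2$ formula $\varphi_{\bar f}$ such that, for all nonempty $V$ and all
$\bar v\in V$,
\begin{equation}\label{translate}\tag{$*$}
R^\alpha\cdot V\models\varphi\bigl((f_1,v_1),\dots,(f_k,v_k)\bigr)
\iff V\models\varphi_{\bar f}(\bar v).
\end{equation}
If $\varphi$ is $\Pi_\alpha$, then by the claim the left side depends only on $\bar f$ and on
how $\bar v$ is ordered. There are finitely many ways to order $\bar v$, so
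$\varphi_{\bar f}$ can be taken finitary and quantifier-free. Extend the translation through
negations and disjunctions in the obvious way, and through quantifiers by
\[
(\exists\bar u\,\psi)_{\bar f}\ =\ \bigvee_{\bar g\in(R^\alpha)^{|\bar u|}}
\exists\bar w\ \psi_{\bar f\bar g}.
\]
This preserves \eqref{translate}. It sends $\Sigma_{\alpha+1}$ formulas to $\Sigma_1$
formulas, and hence $\Sigma_{\alpha+2}$ formulas to $\Sigma_2$ formulas. Applying
\eqref{translate} with $V=C$ and with $V=Y$ finishes the proof.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{main}]
Both sets are $\mathbf{\Sigma}^1_1$. Membership asserts the existence of a copy, an
isomorphism to it, and witnesses as in the definition. The conditions on these objects are
arithmetical, apart from the relation $\prec_{\alpha+2}$, which is Borel.

For hardness, we first choose $A$. There are countably many c.e.\ linear orderings $E$, and
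each $\partial^\alpha E$ codes countably many sets. A given set is a tail of only countably
many $A\subseteq\omega$. So we may fix $A$ such that no tail of $A$ is coded by
$\partial^\alpha E$ for any c.e.\ linear ordering $E$. For a linear ordering $L$ of $\omega$,
let
\[
X_L=R^\alpha\cdot(Q_A+\omega\cdot L).
\]
The universe of $X_L$ does not depend on $L$, and each comparison in $X_L$ consults at most
one comparison in $L$. So, once this universe is identified with $\omega$, the map
$L\mapsto X_L$ is continuous. It remains to show that $X_L$ has neither kind of copy when $L$
is well-ordered, and both kinds when $L$ is ill-founded.

Suppose $L$ is well-ordered and some $X\cong X_L$ is $\Sigma_{\alpha+2}$-generically or
$\Sigma_{\alpha+2}$-coarsely c.e. Then $D\prec_{\alpha+2}X$ and $D\prec_{\alpha+2}E$ for some
$D$ and some c.e.\ structure $E$; in the generic case take $E=D$. The structure $E$ is a
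linear ordering, since the axioms for linear orderings are $\Pi_1$. By Lemmas~\ref{derive}
and~\ref{undo},
\[
\partial^\alpha D\prec_2\partial^\alpha X\cong Q_A+\omega\cdot L
\qquad\text{and}\qquad
\partial^\alpha D\prec_2\partial^\alpha E.
\]
By Proposition~\ref{well}, $\partial^\alpha E$ codes a tail of $A$. This contradicts the
choice of $A$.

Now suppose $L$ is ill-founded. Let
\[
D=R^\alpha\cdot(\omega\cdot\omega^*)\ \subseteq\
E=R^\alpha\cdot\bigl(\omega\cdot(\omega^*+1)\bigr).
\]
Propositions~\ref{ill} and~\ref{lift}, with $Q$ empty, give $D\prec_{\alpha+2}E$. With
$Q=Q_A$, they give a $\Sigma_{\alpha+2}$ elementary embedding $j\colon D\to X_L$. The range
of $j$ misses the infinite set $R^\alpha\cdot Q_A$.

Because $\alpha$ is computable, $E$ has a computable presentation on $\omega$ in which $D$ is
a computable, infinite and co-infinite set. After a computable permutation, we may assume that
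$D$ is the set of non-squares, which has density one. Extend $j$ to a bijection from $\omega$
onto $X_L$, and let $X$ be the ordering of $\omega$ that makes this bijection an isomorphism.
Then $D\prec_{\alpha+2}X$ and $D\prec_{\alpha+2}E$, with $D$ and $E$ computable. So $X$ is a
copy of $X_L$ that is both $\Sigma_{\alpha+2}$-generically c.e.\ and
$\Sigma_{\alpha+2}$-coarsely c.e.
\end{proof}

\end{document}
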